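\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\nearL}{\mathsf{nearL}}
\newcommand{\DS}{\mathsf{DSPACE}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Logspace computations in graphs of groups:\\ finite edge groups capture $\NC$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Free products and graph products of groups with a logspace word problem have a logspace word problem. We show that this transfer principle breaks down at finite edge groups, unless space is far more powerful than is known. We construct a solvable group with a logspace word problem and an HNN extension $G$ of it over a subgroup of order two. The word problem of $G$ can be solved in space $\Oh(\log^{1+\eps}n)$ for all $\eps>0$ if and only if the same is true for every problem in $\NC$. If it is in logspace, then all of $\PP$ is in subpolynomial space. The same holds for an amalgamated product over a group of order four. In the other direction, space $\Oh(\log^2n/\log\log n)$ suffices for every finite graph of logspace groups with finite edge groups. Finally, we prove without any hypothesis that reducing such a word problem to the vertex groups takes $\Theta(\log n/\log\log n)$ rounds of queries in the worst case.
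\end{abstract}

\section{Introduction}

\noindent{\bf Background.}
By a theorem of Lipton, Zalcstein and Simon \cite{LZ,Simon}, finitely generated linear groups have their word problem in deterministic logspace, $\LL$. To reach other groups one needs constructions which preserve this property. Direct products and finite extensions do so for simple reasons. Waack \cite{Waack81} treated free products. Diekert and Kausch \cite{DK} treated all graph products, by writing them as amalgamated products of a special shape and making Bass--Serre theory explicit. They propose to extend such transfer results beyond graph products. For some particular graphs of groups logspace algorithms are known, for instance for generalized Baumslag--Solitar groups \cite{Weiss}.

The smallest general step beyond free products is to allow \emph{finite} edge groups. These are the splittings in Stallings' theorem on ends of groups, and they look harmless, since an edge group holds only a constant amount of information. Waack \cite{Waack90} showed that the word problem of an amalgamated product or HNN extension over a finite subgroup is $\NC^2$-reducible to the groups one starts with. If those are in logspace, then repeated halving of the input gives space $\Oh(\log^2n)$. Moreover, such a group is hyperbolic relative to its vertex groups, and for running time there is a general transfer theorem in that setting \cite{Farb}. So it is natural to expect that logspace is preserved, too.

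\medskip
\noindent{\bf Results.}
We show that this expectation has drastic consequences. Let
\[
\nearL=\bigcap_{\eps>0}\DS(\log^{1+\eps}n).
\]
There is an explicit solvable group with word problem in $\LL$ which has an HNN extension $G$ over $\Z/2\Z$ such that
\begin{equation}\label{eq:main}
\text{the word problem of $G$ is in $\nearL$}\quad\iff\quad \NC\subseteq\nearL .
\end{equation}
Thus, up to an arbitrarily small loss in the exponent, a space-efficient algorithm for this one group would give one for the whole $\NC$-hierarchy. If the word problem of $G$ is in $\LL$, then
\[
\NL\subseteq\NC\subseteq\DS\bigl(\log n\cdot2^{\Oh(\sqrt{\log\log n})}\bigr)
\quad\text{and}\quad
\PP\subseteq\DS\bigl(2^{\Oh(\sqrt{\log n})}\bigr).
\]
This would go far beyond the theorems of Savitch \cite{Savitch} and Williams \cite{Williams}. The order two is not special. Every non-trivial finite group can serve as the associated subgroup, and there is also an amalgamated product over $\Z/2\Z\times\Z/2\Z$ with these properties (Theorem~\ref{thm:main}). The same obstruction applies to any logspace transfer theorem for relatively hyperbolic groups.

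These statements are conditional, and at present they have to be. If $\LL=\PP$, then the transfer theorem is true. But we also prove two unconditional results.

First, space $\Oh(\log^2n/\log\log n)$ suffices for every finite graph of logspace groups with finite edge groups (Theorem~\ref{thm:upper}). The exponent $2$ cannot be lowered without a polynomial improvement of Borodin's simulation of circuit depth by space \cite{Borodin}.

Second, the word problem of such a graph of groups reduces to the vertex groups with $\Oh(\log n/\log\log n)$ rounds of queries, and this is optimal (Theorem~\ref{thm:rounds}). The algorithm of \cite{DK} for graph products needs only a bounded number of rounds. So no argument of that kind can handle finite edge groups.

The reason for the hardness is that a vertex group can act as a gate. It reads a few bits from its incident edges, performs an arbitrary logspace computation, and writes the result on another edge. A word of length $n$ can nest about $\log n/\log\log n$ such gates. A logspace algorithm for $G$ would therefore speed up logspace computations, and we apply this speed-up to the algorithm itself.

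Several ingredients have a history. Reading off a value of a function in a wreath product by a commutator goes back to B.~H.~and H.~Neumann \cite{NN}. Commutators serve as gates in the work of Barrington \cite{Barrington} and of Bartholdi, Figelius, Lohrey and Wei{\ss} \cite{BFLW}. The upper bound uses the tree evaluation algorithm of Cook and Mertz \cite{CM}, and we enumerate the possible shapes of a computation as Williams does \cite{Williams}. The lower bound on rounds uses the usual adversary for iterated functions, compare \cite{ACN}.

\section{Notation}

\noindent{\bf Groups.}
The groups whose word problem we consider are finitely generated and come with a finite symmetric generating set. By $\WP(G)$ we denote the set of words which equal $1$ in $G$. Commutators are $[g,h]=ghg^{-1}h^{-1}$. The inverse of a word is its formal inverse.

\medskip
\noindent{\bf Graphs of groups.}
Let $C_1,\dots,C_k$ be finite subgroups of a group $A$, let $\theta_j:C_j\to A$ be injective homomorphisms, and consider the HNN extension
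\begin{equation}\label{eq:hnn}
H=\langle A,t_1,\dots,t_k\mid t_jgt_j^{-1}=\theta_j(g)\text{ for }g\in C_j,\ 1\le j\le k\rangle .
\end{equation}
The letters $t_j^{\pm1}$ are \emph{stable}. For $s=t_j$ put $C_s=C_j$ and $\theta_s=\theta_j$. For $s=t_j^{-1}$ put $C_s=\theta_j(C_j)$ and $\theta_s=\theta_j^{-1}$. We let the generating set $\Sigma$ of $A$ contain all elements of all $C_s$.

A \emph{pinch} is a word $sus^{-1}$ where $s$ is stable and $u\in\Sigma^*$ represents an element of $C_s$. In $H$ it equals the single letter $\theta_s(u)$. A word is \emph{reduced} if none of its factors is a pinch. By Britton's lemma \cite{LS}, $A$ embeds in $H$, and a reduced word with a stable letter is not $1$ in $H$.

The fundamental group of a finite graph of groups with finite edge groups embeds in a group of the form \eqref{eq:hnn}. Take for $A$ the direct product of the vertex groups, and use one stable letter for each edge. Then reduced closed paths in the sense of \cite{Serre} are reduced words. Hence upper bounds need to be proved for \eqref{eq:hnn} only.

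\medskip
\noindent{\bf Complexity.}
Logarithms are to base two. Machines have a read-only input tape and one binary work tape. Circuits have fan-in two, and $\NC^k$ is logspace-uniform. We have $\LL\subseteq\NL\subseteq\NC^2$ and $\NC^k\subseteq\DS(\log^kn)$, see \cite{Borodin,Vollmer}.

Suppose a word of length $N$ can be printed in space $s$. Then an algorithm which uses space $s'$ on this word can be run on it in space $\Oh(s+s'+\log N)$, by printing the word again whenever a letter is needed. We use this without further comment.

A \emph{reduction with $\rho(n)$ rounds} is a deterministic polynomial-time oracle algorithm which, on inputs of length $n$, submits its queries in at most $\rho(n)$ batches. All queries of a batch are fixed before any of them is answered.

An instance of \emph{tree evaluation} is a binary tree of height $h$. Each leaf holds a string of $b$ bits, and each inner node holds the table of a function $\{0,1\}^b\times\{0,1\}^b\to\{0,1\}^b$. The task is to compute the value at the root.

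\begin{theorem}[{Cook and Mertz \cite{CM}, see also \cite[Thm.~2.2]{Williams}}]\label{thm:cm}
Tree evaluation can be solved in space $\Oh(b+h\log b)$.
\end{theorem}

\section{Word problem in certain wreath products}\label{sec:base}

In this section we turn an arbitrary language $Y\subseteq\{0,1\}^*$ into a group $A_Y$. Its word problem is no harder than $Y$, and it tests membership in $Y$ by a short commutator.

Fix a non-trivial finite group $C$ and an element $1\ne c\in C$. Choose a finite group $D\ge C$ with elements $e,d$ such that
\[
[e,d]=c .
\]
For $C=\Z/2\Z$ take the dihedral group of order $8$ with center $C$. In general, let $D$ be the symmetric group on two copies of $C$, and let $C$ act on both by left multiplication. Write $c=c_1c_2$, where $c_i$ moves only the $i$-th copy. Then $c_2$ and $c_1^{-1}$ have the same cycle type, so $c_2=dc_1^{-1}d^{-1}$ for some $d$, and we take $e=c_1$. Let $\nu$ be the order of $e$.

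Let $Q=C\wr\Z$ be the restricted wreath product, generated by $C$ and the shift $\tau$. An element of $Q$ consists of a cursor position in $\Z$ and a finitely supported assignment of lamps $\Z\to C$. Right multiplication by $\tau$ moves the cursor, and right multiplication by $C$ changes the lamp at the cursor. Let $X=Q/C$ be the set of left cosets, and let $o\in X$ be the coset $C$. The point $qo$ is described by the cursor of $q$ and the lamps away from the cursor. For $y=y_1\cdots y_m\in\{0,1\}^*$ put
\[
q_y=\tau c^{y_1}\,\tau c^{y_2}\cdots\tau c^{y_m}\,\tau .
\]
The points $q_yo$ are pairwise distinct. Given a word for $q\in Q$, we can compute the cursor and every lamp in logspace. So we can decide whether $qo=q_yo$ for some $y$, and if so we can print $y$.

Let $R=D^X\times(\Z/\nu\Z)^Q$, where the powers consist of all functions. The group $Q$ acts on both factors by $(q\varphi)(x)=\varphi(q^{-1}x)$. We need the following elements of $R$.
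\begin{itemize}
\item For $g\in D$, the first component of $\delta_g$ has the value $g$ at $o$ and the value $1$ elsewhere. The second component is zero.
\item The first component of $f$ has the value $e$ at the points $q_yo$ with $y\in Y$ and the value $1$ elsewhere. The second component is the indicator function of $1\in Q$.
\end{itemize}
Define
\[
A_Y=\langle\, Q,\ f,\ \delta_g\ (g\in D)\,\rangle\le R\rtimes Q .
\]
For $C=\Z/2\Z$ both $R$ and $Q$ are metabelian, so $A_Y$ is solvable of derived length at most four. The second component of $R$ is there to keep the word problem easy, whatever $Y$ is.

\begin{lemma}\label{lem:base}
The word problem of $A_Y$ can be decided in logspace with one round of queries to $Y$. In particular, $Y\in\LL$ implies $\WP(A_Y)\in\LL$.
\end{lemma}

\begin{proof}
Let $w$ be a word, and let $r_1,\dots,r_p$ be its letters of the form $f^{\pm1}$ or $\delta_g$, in this order. Let $q_i$ be the product of the letters from $Q$ before $r_i$, and let $q$ be the product of all letters from $Q$. Then
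\[
w=(q_1r_1q_1^{-1})\cdots(q_pr_pq_p^{-1})\,q .
\]
Write $r_i(x)$ for the value at $x$ of the first component of $r_i$. We have $w=1$ if and only if the following three conditions hold.
\begin{enumerate}
\item $q=1$.
\item For each $j$, the letters $r_i=f^{\pm1}$ with $q_i=q_j$ have exponent sum $0$ modulo $\nu$.
\item $r_1(q_1^{-1}x)\cdots r_p(q_p^{-1}x)=1$ for all $x\in X$.
\end{enumerate}
The first two conditions can be checked in logspace without queries. Assume that they hold, and let $x$ be different from all $q_jo$. Then the letters $\delta_g$ contribute nothing to the product in the third condition, and all other factors are powers of $e$. Collect the factors with the same $q_i$. By the second condition the product is $1$.

So only the points $x=q_jo$ have to be checked. For these we need to know, for all $i$ and $j$, whether $q_i^{-1}q_jo$ equals $o$, and whether it equals $q_yo$ for some $y\in Y$. This takes at most $p^2$ queries, all of which are determined by $w$ alone. It remains to evaluate $p$ products in the finite group $D$.
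\end{proof}

Let $\chi$ be the characteristic function of $Y$.

\begin{lemma}\label{lem:gate}
For all $y\in\{0,1\}^*$ we have $[\,q_y^{-1}fq_y,\ \delta_d\,]=\delta_c^{\,\chi(y)}$.
\end{lemma}

\begin{proof}
Both entries belong to $R$, where commutators are computed pointwise. The element $\delta_d$ is trivial except at $o$ in the first component. There $q_y^{-1}fq_y$ has the value $f(q_yo)=e^{\chi(y)}$.
\end{proof}

The input bits of this commutator are written in the subgroup $C\le Q$, and the output appears in the subgroup $\{\delta_g\mid g\in C\}$. The two subgroups intersect trivially, and they commute because $C$ fixes $o$. So they generate a copy of $C\times C$. Inside $A_Y$ the output cannot be used as an input. We make this possible by forming
\[
G_Y=\langle A_Y,t\mid t\delta_gt^{-1}=g\text{ for }g\in C\rangle
\qquad\text{and}\qquad
G'_Y=A_Y\star_{C\times C}A'_Y .
\]
Here $A'_Y$ is a second copy of $A_Y$, whose elements carry a prime. The amalgamation identifies $g$ with $\delta'_g$ and $\delta_g$ with $g'$, for all $g\in C$.

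\section{Graphs of groups with finite edge groups}\label{sec:upper}

Before we study $G_Y$ we prove the general upper bounds. Throughout this section $H$ is as in \eqref{eq:hnn}. We begin with a case where the transfer does hold. The argument is the classical one for residual finiteness of amalgams, see \cite{Baumslag}.

\begin{proposition}\label{prop:rf}
Assume that $\WP(A)\in\LL$ and that some homomorphism $\pi$ from $A$ onto a finite group is injective on all $C_s$. Then $\WP(H)\in\LL$.
\end{proposition}

\begin{proof}
The group $C_j$ acts freely on the set $\pi(A)$, both via $\pi$ and via $\pi\theta_j$. These two actions are isomorphic. So the action of $A$ on $\pi(A)$ extends to $H$. Its kernel has finite index and meets all conjugates of the $C_s$ trivially. By Bass--Serre theory \cite{Serre}, it is a free product of finitely many copies of $\ker\pi$ and of $\Z$. Logspace is preserved by finitely generated subgroups, free products \cite{Waack81,DK} and finite extensions.
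\end{proof}

In particular, a counterexample needs a base group which is not residually finite. In general we have the following result.

\begin{theorem}\label{thm:upper}
There is a reduction from $\WP(H)$ to $\WP(A)$ with $\Oh(\log n/\log\log n)$ rounds. If $\WP(A)\in\LL$, then
\[
\WP(H)\in\NC^3\cap\DS(\log^2n/\log\log n).
\]
\end{theorem}

The theorem will follow from the next lemma, which merges many reduced words at the price of merging two.

\begin{lemma}\label{lem:merge}
Let $U_1,\dots,U_K$ be reduced words of total length at most $n$, where $K\le\sqrt{\log n}$. A reduced word for $U_1\cdots U_K$, which is not longer than $U_1\cdots U_K$, can be computed by a bounded number of transducers with space $\Oh(\log n)$ and two rounds of queries to $\WP(A)$.
\end{lemma}

\begin{proof}
Write $U_i=a_{i,0}s_{i,1}a_{i,1}\cdots s_{i,p_i}a_{i,p_i}$ with stable letters $s_{i,j}$ and \emph{syllables} $a_{i,j}\in\Sigma^*$. In the first round we ask whether $aga'=g'$ in $A$, for all syllables $a,a'$ and all $g,g'\in\bigcup_sC_s$.

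\medskip
\noindent{\bf A sequential procedure.}
We first ignore the space bound. For each $i$ we keep two pointers, initially $\ell_i=1$ and $r_i=p_i$. We call $i$ \emph{alive} if $\ell_i\le r_i$. In this case the factor of $U_i$ from $s_{i,\ell_i}$ to $s_{i,r_i}$ is its \emph{core}. The current word consists of the cores in their original order, with words over $\Sigma$ before, between and after them. We call these words \emph{joints}. Cores are reduced, so the middle of every pinch is a joint between two cores. Such a joint is either \emph{open} or \emph{closed}. Initially all are open.

In one step we take the leftmost open joint $u$, say between the cores of $i$ and $j$. If $s_{i,r_i}\,u\,s_{j,\ell_j}$ is not a pinch, we close the joint. Otherwise let $g$ be the letter which replaces this pinch, and perform the following \emph{run}.
\begin{itemize}
\item Decrease $r_i$ and increase $\ell_j$ by one.
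\item If $i$ and $j$ are both alive and $s_{i,r_i}\,a_{i,r_i}\,g\,a_{j,\ell_j-1}\,s_{j,\ell_j}$ is a pinch, then let $g$ be the letter which replaces that pinch, and repeat. Otherwise stop.
\end{itemize}
After the run the new joint is $u_1gu_2$. Here $u_1=a_{i,r_i}$ if $i$ is still alive, and otherwise $u_1$ is the joint which preceded the core of $i$. The word $u_2$ is defined symmetrically. The new joint is closed if $i$ and $j$ are both alive. Otherwise it is open, provided it lies between two cores.

A closed joint is not the middle of a pinch. Indeed, it keeps its two neighboring stable letters until it is absorbed in a new joint. So the word is reduced when no open joint is left. We have only replaced pinches by letters, so the group element is unchanged and the length has not grown. Each step either closes a joint, or removes a core without increasing the number of open joints. Hence there are at most $2K$ steps.

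\medskip
\noindent{\bf Records.}
For each step we record whether there was a run. If so, we also record the first and the last value of $g$, and which of $i,j$ are alive afterwards. The whole \emph{record} has $\Oh(K)$ bits. So there are only polynomially many candidates for it.

Fix a candidate. It determines the indices $i,j$ of every step. It also determines how each joint is composed of letters, of pieces of the initial joints, and of syllables $a_{i,r_i}$ or $a_{j,\ell_j-1}$, where the pointers are those after a specified step. This bookkeeping takes $\Oh(K\log K)$ bits. Candidates for which it makes no sense are discarded.

It remains to find the pointers. The outcome of a run consists of the four new pointers and the last value of $g$. It is a function of the four old pointers, of $i,j$ and of the first value of $g$. With the answers from the first round this function is computable in space $\Oh(\log n)$. On meaningless arguments we give it a default value. The old pointers come from at most two earlier runs, or they are initial values. So the runs form a circuit with fan-in two and depth at most $2K$, whose wires carry $\Oh(\log n)$ bits.

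Unfolding this circuit at any run gives an instance of tree evaluation of polynomial size, which we can print in space $\Oh(\log n)$. By Theorem~\ref{thm:cm} we can solve it in space
\[
\Oh(\log n+K\log\log n)=\Oh(\log n).
\]
Thus, for each candidate, we can print all pointers and all joints. A syllable whose index is out of range is taken to be empty.

In the second round we ask, for every candidate and every step, whether the joint $u$ of that step equals $g$ in $A$, for each $g\in\bigcup_sC_s$. Call a candidate \emph{consistent} if each entry agrees with these answers and with the computed outcome of the run, and if it ends exactly when no open joint is left. The true record is consistent. Conversely, if the first $m$ entries of a candidate are true, then so are the pointers and joints after $m$ steps, and consistency forces the next entry to be true. So we find the true record as the only consistent candidate, and we print its final word.
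\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let the input have length $n\ge16$ and put $K=\lfloor\sqrt{\log n}\rfloor$. View the input as a list of $n$ reduced words of length one. In one stage we cut the list into groups of at most $K$ consecutive words and apply Lemma~\ref{lem:merge} to all groups in parallel. The total length never exceeds $n$. After $T=\Oh(\log n/\log\log n)$ stages a single reduced word remains. It equals $1$ in $H$ if and only if it has no stable letter and equals $1$ in $A$. Altogether we use $2T+1$ rounds.

If $\WP(A)\in\LL$, then each stage is a computation in space $\Oh(\log n)$ with an output of length $\Oh(n)$. The composition of $T$ such stages takes space $\Oh(T\log n)$. It also has uniform circuits of polynomial size and depth $\Oh(T\log^2n)$.
\end{proof}

\section{HNN extensions and circuits}\label{sec:main}

We now choose the language. Fix a standard binary encoding of machines, and let
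\[
U=\bigl\{\,1^N0\,1^{|\mu|}0\,\mu\,y\ \big|\ \text{the machine with code $\mu$ accepts $y$ using at most $\log N$ work cells}\,\bigr\}.
\]
Direct simulation, with a step counter to detect loops, shows $U\in\LL$. Hence $\WP(A_U)\in\LL$ by Lemma~\ref{lem:base}. The main result of the paper is the following.

\begin{theorem}\label{thm:main}
Let $C$ be any non-trivial finite group. Let $G$ be the HNN extension $G_U$ over $C$ or the amalgamated product $G'_U$ over $C\times C$.
\begin{enumerate}
\item $\WP(G)\in\nearL$ if and only if $\NC\subseteq\nearL$.
\item If $\WP(G)\in\LL$, then circuits with $n$ gates and a given depth bound $\Delta\ge2$ can be evaluated in space $\log n\cdot2^{\Oh(\sqrt{\log\Delta})}$. In particular,
\[
\NC\subseteq\DS\bigl(\log n\cdot2^{\Oh(\sqrt{\log\log n})}\bigr)
\quad\text{and}\quad
\PP\subseteq\DS\bigl(2^{\Oh(\sqrt{\log n})}\bigr).
\]
\item If $\WP(G)\in\DS(\log^\beta n)$ for a rational $\beta\ge1$, then $\NC^k\subseteq\DS(\log^{\beta(k+1)/2}n)$ for all $k\ge1$.
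\end{enumerate}
\end{theorem}

For every $\beta<2$ the last item improves the exponent in $\NC^k\subseteq\DS(\log^kn)$ for all large $k$. For $\beta<4/3$ it improves the exponent in Savitch's theorem. Together with Theorem~\ref{thm:upper} we obtain the exact status of the transfer problem up to $\nearL$.

\begin{corollary}\label{cor:iff}
The following are equivalent.
\begin{enumerate}
\item If a finite graph of groups has finite edge groups and all its vertex groups have their word problem in $\LL$, then its fundamental group has its word problem in $\nearL$.
\item This holds for HNN extensions of solvable groups over $\Z/2\Z$.
\item This holds for amalgamated products of two solvable groups over $\Z/2\Z\times\Z/2\Z$.
\item $\NC\subseteq\nearL$.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:main} has two steps. We first show that words over $G_Y$ can iterate maps which are defined by $Y$. Then we take for this map the algorithm under construction.

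\subsection{Iterated maps}

Here $Y$ is again arbitrary. Let $b\ge2$. A list of strings $x_1,\dots,x_b\in\{0,1\}^*$ defines a map $\Psi:\{0,1\}^b\to\{0,1\}^b$ by
\[
\Psi(v)_i=\chi(x_iv).
\]
Let $m=b+\max_i|x_i|$.

\begin{lemma}\label{lem:iterate}
Let $G$ be $G_Y$ or $G'_Y$. For $v\in\{0,1\}^b$, $h\ge0$ and $1\le i\le b$ there is a word $\omega_{h,i}$ of length at most $7m(4b)^h$ such that
\[
\omega_{h,i}=c^{\Psi^h(v)_i}\quad\text{in }G .
\]
The word does not depend on $Y$. It can be printed from $x_1,\dots,x_b,v,h,i$ in space $\Oh(\log m+h\log b)$.
\end{lemma}

\begin{proof}
Consider $G_Y$ first. Put $\omega_{0,i}=c^{v_i}$, where $c^0$ is the empty word. For $h\ge1$ and $x_i=\xi_1\cdots\xi_l$ define
\begin{align*}
q&=\tau c^{\xi_1}\cdots\tau c^{\xi_l}\ \tau\,\omega_{h-1,1}\cdots\tau\,\omega_{h-1,b}\ \tau,\\
\omega_{h,i}&=t\,[\,q^{-1}fq,\ \delta_d\,]\,t^{-1}.
\end{align*}
By induction $q=q_y$ in $G_Y$, where $y=x_i\Psi^{h-1}(v)$. By Lemma~\ref{lem:gate} the commutator equals $\delta_c^{\chi(y)}$. Hence $\omega_{h,i}=c^{\chi(y)}$, as claimed.

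For $G'_Y$ we construct $\omega_{h,i}$ together with its primed version $\omega'_{h,i}$, in which the roles of the two factors are exchanged. We omit $t$ and let $\omega_{h,i}$ be the commutator formed from the primed letters and the words $\omega'_{h-1,j}$. It equals $(\delta'_c)^{\chi(y)}=c^{\chi(y)}$.

Let $N_h=\max_i|\omega_{h,i}|$. The word $\omega_{h,i}$ consists of four copies of $q^{\pm1}$ and at most six further letters. So $N_0\le1$ and
\[
N_h\le4(2m+1+bN_{h-1})+6\le18m+4bN_{h-1}.
\]
This gives $N_h\le7m(4b)^h$.

We print the word by depth-first recursion. On each level we store the index of the current subword, the number of the current copy of $q^{\pm1}$ and the reading direction. This takes $\Oh(\log b)$ bits per level. A counter with $\Oh(\log m)$ bits is needed for printing the part which comes from $x_i$. No recursive call is made during that time, so all levels share this counter.
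\end{proof}

The point is that the length $m$ of the strings is not raised to the power $h$. The strings $x_i$ may be very long, which gives the gates much space, while the nesting costs only $\log b+2$ bits per level.

\subsection{Speeding up the algorithm by itself}

Let $\Gamma$ be a circuit with $n\ge2$ gates whose sources are labeled by constants. Let $\sigma:\{0,1\}^n\to\{0,1\}^n$ be the map which updates all gates once, in parallel. If $r$ exceeds the depth of $\Gamma$, then $\sigma^r(v)$ is the vector of gate values, for every $v$.

\begin{lemma}\label{lem:speed}
Let $G$ be as in Theorem~\ref{thm:main}, and assume $\WP(G)\in\DS(\log^\beta n)$ with $\beta\ge1$. Then there are an integer $\kappa\ge2$ and an algorithm with the following property. The input consists of $\Gamma$, a vector $v$, an index $i$ and integers $r,h\ge1$, $j\ge0$, $s_0,\dots,s_j$, all at most $n$. If
\begin{equation}\label{eq:budget}
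s_0\ge\kappa(r+\log n)\qquad\text{and}\qquad s_{l+1}\ge\kappa(s_l+h\log n)^\beta\quad\text{for }0\le l<j,
\end{equation}
then the algorithm computes the $i$-th bit of $\sigma^{rh^j}(v)$ in space $s_j$.
\end{lemma}

\begin{proof}
We describe a machine $M$ which receives in addition a string $\mu$. Its input has the form
\[
\langle\mu,\Gamma,r,h,s_0,\dots,s_j,i\rangle\,v,
\]
where the part in brackets is self-delimiting and $v$ is written bit by bit. The machine outputs the bit $1$ by accepting.

If $j=0$, then $M$ unfolds $\sigma^r(v)_i$ into a formula of depth $r$ and evaluates it depth-first. It stores $\Oh(1)$ bits per level and finds the current gate by following the stored path from gate $i$. This takes space $\Oh(r+\log n)$, as in \cite{Borodin}.

If $j\ge1$, let $N=2^{s_{j-1}}$, and for $1\le i'\le n$ put
\[
x_{i'}=1^N0\,1^{|\mu|}0\,\mu\ \langle\mu,\Gamma,r,h,s_0,\dots,s_{j-1},i'\rangle .
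\]
The machine applies Lemma~\ref{lem:iterate} to these strings with $b=n$. It runs the assumed algorithm for $\WP(G)$ on the word $\omega_{h,i}$, and it accepts if and only if $\omega_{h,i}\ne1$. Neither the strings nor the word are stored.

This completes the definition of $M$, which does not involve $\kappa$. From now on let $\mu$ be the code of $M$. The input has length $n^{\Oh(1)}$, so $m\le2^{s_{j-1}}+n^{\Oh(1)}$. Each bit of each $x_{i'}$ can be computed in space $\Oh(s_{j-1}+\log n)$. Therefore both $\log|\omega_{h,i}|$ and the space needed to print $\omega_{h,i}$ are $\Oh(s_{j-1}+h\log n)$. Thus there is a constant $\kappa$, depending only on $M$, such that $M$ uses at most
\[
\kappa(r+\log n)\ \text{ cells if }j=0,\qquad
\kappa(s_{j-1}+h\log n)^\beta\ \text{ cells if }j\ge1 .
\]
Under \eqref{eq:budget} this is at most $s_j$.

Correctness follows by induction on $j$. The case $j=0$ is clear. Let $j\ge1$ and let $v'\in\{0,1\}^n$ be arbitrary. The shorter list $s_0,\dots,s_{j-1}$ satisfies \eqref{eq:budget}. So on input $\langle\mu,\Gamma,r,h,s_0,\dots,s_{j-1},i'\rangle v'$ the machine $M$ uses at most $s_{j-1}=\log N$ cells, and it accepts if and only if $\sigma^{rh^{j-1}}(v')_{i'}=1$. By the definition of $U$, this is equivalent to $x_{i'}v'\in U$. Hence $\Psi=\sigma^{rh^{j-1}}$ and $\Psi^h=\sigma^{rh^j}$. Since $c\ne1$ in $G$, Lemma~\ref{lem:iterate} shows that $M$ is correct.
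\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every problem in $\PP$ is logspace reducible to the evaluation of circuits. For a problem in $\NC^k$ we may assume that a circuit with $n$ gates has depth $\Oh(\log^kn)$. We apply Lemma~\ref{lem:speed} with $v=0^n$ and with parameters such that $rh^j$ exceeds the depth. In each case the parameters are computable in logspace, and they are at most $n$ once $n$ is large.

For the third item take $j=1$, $h=\lceil\log^{(k-1)/2}n\rceil$ and a sufficiently large $r=\Oh(\log^{(k+1)/2}n)$. Then \eqref{eq:budget} can be met with $s_0=\Oh(\log^{(k+1)/2}n)$ and $s_1=\Oh(\log^{\beta(k+1)/2}n)$.

For the second item we have $\beta=1$, and we may assume $\Delta\le n$. Take $r=1$, $j=\lceil\sqrt{\log(\Delta+1)}\rceil$ and $h=2^j$. Then $h^j>\Delta$. The numbers
\[
s_l=(2\kappa)^{l+1}h\lceil\log n\rceil
\]
satisfy \eqref{eq:budget}, and $s_j=\log n\cdot2^{\Oh(\sqrt{\log\Delta})}$. The two inclusions follow with $\Delta=\log^{\Oh(1)}n$ and $\Delta=n$.

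For the first item, Theorem~\ref{thm:upper} gives $\WP(G)\in\NC$. So $\NC\subseteq\nearL$ implies $\WP(G)\in\nearL$. Conversely, assume $\WP(G)\in\nearL$, and fix $k$ and a rational $\eps>0$. Take
\[
r=1,\qquad h=\lceil\log^{\eps/2}n\rceil,\qquad j=\lceil2k/\eps\rceil+1 .
\]
Then $h^j$ exceeds the depth for large $n$. Since $j$ is a constant, we can choose a rational $\beta>1$ with $(1+\eps/2)\beta^j\le1+\eps$. Lemma~\ref{lem:speed} applies to this $\beta$, and \eqref{eq:budget} can be met with $s_l=\Oh(\log^{(1+\eps/2)\beta^l}n)$. Hence $\NC^k\subseteq\DS(\log^{1+\eps}n)$.
\end{proof}

It does not help to assume that the base group lies below logspace.

\begin{corollary}\label{cor:nc1}
There is a solvable group with word problem in uniform $\NC^1$ which has an HNN extension $G$ over $\Z/2\Z$ such that $\WP(G)\in\LL$ implies $\NL\subseteq\DS(\log^{3/2}n)$.
\end{corollary}

\begin{proof}
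Let $Y$ consist of all strings $xv$, where $x$ is a self-delimiting code of a Boolean formula in infix notation which is true under the assignment $v$. This language is in uniform $\NC^1$ \cite{Buss}. Apart from its queries, the algorithm of Lemma~\ref{lem:base} only counts, compares, and multiplies in fixed finite groups. So $\WP(A_Y)$ is in uniform $\NC^1$, too. Let $G=G_Y$ with $C=\Z/2\Z$.

Given a circuit with $n$ gates and depth $\Oh(\log^2n)$, choose $h=\lceil\sqrt{\log n}\rceil$ and $r=\Oh(\log^{3/2}n)$ such that $rh$ exceeds the depth. Let $x_i$ encode the formula obtained by unfolding the $i$-th bit of $\sigma^r$. It has length $2^{\Oh(r+\log n)}$ and can be printed in space $\Oh(r+\log n)$. Now $\Psi=\sigma^r$. Lemma~\ref{lem:iterate} reduces the evaluation of the circuit to a word of length $2^{\Oh(\log^{3/2}n)}$, which can be printed in space $\Oh(\log^{3/2}n)$. Since $\NL\subseteq\NC^2$, the claim follows.
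\end{proof}

\section{Rounds of queries}\label{sec:rounds}

Transfer theorems usually treat the vertex groups as black boxes. For such arguments no complexity-theoretic hypothesis is needed: the number of rounds in Theorem~\ref{thm:upper} is optimal.

\begin{theorem}\label{thm:rounds}
Let $C$ be a non-trivial finite group. There is a decidable language $Y$ such that neither $\WP(G_Y)$ nor $\WP(G'_Y)$ has a reduction to $\WP(A_Y)$ with $o(\log n/\log\log n)$ rounds.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:base}, a round of queries to $\WP(A_Y)$ can be replaced by a round of queries to $Y$, in a way which does not depend on $Y$. So it suffices to defeat all reductions to $Y$. List all pairs consisting of a polynomially clocked oracle algorithm and one of the two constructions $G_Y$, $G'_Y$, so that each pair occurs infinitely often. We build $Y$ in stages, one for each entry of the list. A stage decides the membership of finitely many strings, and these decisions are final.

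At the beginning of a stage choose $h$ larger than in all earlier stages and put $b=h^2$. We take $h$ so large that no string of length at least $b$ has been decided. Let $x_1,\dots,x_b$ be distinct strings of length $\lceil\log b\rceil$, and let $v_0=0^b$. Run the algorithm on the word $\omega_{h,1}$ which Lemma~\ref{lem:iterate} provides for $v_0$. Its length $n$ satisfies
\[
2^h\le n\le2^{\Oh(h\log h)},\qquad\text{hence}\qquad\log n/\log\log n=\Oh(h).
\]
The algorithm asks at most $n^{\Oh(1)}=2^{\Oh(h\log h)}$ queries. We also take $h$ so large that this bound is less than $2^b-h$.

For $l=1,\dots,h-1$ we answer round $l$ as follows. A round which does not take place counts as empty. We maintain the invariant that, before round $l$ is answered, none of the strings $x_iv_{l-1}$ has been decided.

The queries of round $l$ are determined by the earlier answers. Choose $v_l\in\{0,1\}^b$ different from $v_0,\dots,v_{l-1}$ such that no string $x_iv_l$ occurs among the queries of the rounds $1,\dots,l$. This is possible by counting. Decide the strings $x_iv_{l-1}$ so that $\Psi(v_{l-1})=v_l$. Put all other undecided queries of this round outside $Y$, and answer the round. The invariant is preserved.

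If the algorithm asks for an $h$-th round, we end the stage. Otherwise it has produced its answer, while $x_1v_{h-1}$ is still undecided. We have $\Psi^h(v_0)_1=\chi(x_1v_{h-1})$. So we can decide this string in such a way that the answer is wrong.

Finally, put all undecided strings of length at most $b$ outside $Y$. The construction is effective and eventually decides every string, so $Y$ is decidable. An algorithm with $o(\log n/\log\log n)$ rounds uses fewer than $h$ rounds in all sufficiently late stages which belong to it. In these stages it errs.
\end{proof}

\section{Conclusion}

For the word problem, the logspace transfer theorem for free products and graph products is close to the limit of what can hold in general. An HNN extension over a group of order two already captures the space complexity of $\NC$ in the sense of \eqref{eq:main}, and it needs an unbounded number of rounds of queries to the base group.

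We have not proved that $\WP(G_U)\notin\LL$. Either answer would separate complexity classes. If $\WP(G_U)\notin\LL$, then $\LL\ne\NC$ by Theorem~\ref{thm:upper}. If $\WP(G_U)\in\LL$, then $\PP\ne\mathsf{PSPACE}$ by Theorem~\ref{thm:main} and the space hierarchy theorem.

Our construction for amalgamated products needs separate subgroups for input and output. So it does not cover amalgamation over a group of prime order. It also relies on the freedom to build an arbitrary language into a vertex group. Therefore it gives no lower bound for hyperbolic groups, and we do not settle whether their word problem is in logspace.

\end{document}
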